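\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\begin{document}

\title{The Rate Region of Gaussian Three-Description Coding: Ford Circles and the Nonexistence of a Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In quadratic Gaussian three-description coding, the rate triples at which two overlapping pairs of descriptions both attain Ozarow's minimum sum rate form an edge of the rate region. The length of this edge is shown to be governed by Diophantine approximation. The distortions determine a point of the upper half-plane, and the length is found exactly whenever this point has real part at least $2$ and lies in a Ford disc. The converse holds for arbitrary codes and is met by a lattice scheme. As a consequence, the three-description rate-distortion region is not definable in any o-minimal structure, so no finite-dimensional optimization involving logarithms and determinants can describe it. The same holds for every collection of distortion constraints that includes the individual ones and is not tree-structured.
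\end{abstract}

\section{Introduction}

A multiple description code represents a source by $M$ messages and must deliver a reconstruction of prescribed quality from each subset of them that may reach the decoder. The central question is which rate tuples are compatible with the prescribed distortions. For $M=2$, the classical inner bounds are due to El Gamal and Cover \cite{EGC82} and to Zhang and Berger \cite{ZB87}; the latter was recently shown not to be tight in general \cite{BCL26}. For larger $M$, better and better inner bounds have been obtained through conditional codebooks, binning, erasure codes, message sharing, and algebraic codes \cite{VKG03,PPR05,TC10,VAR16,SP16}.

The Gaussian source with mean squared error has long been the most promising case for a complete solution. Ozarow \cite{O80} settled it for $M=2$. His converse has since been extended to individual and central constraints \cite{WV07,C09}, to certain symmetric constraints \cite{WV09,SSC14}, and, by Xu, Chen, and Wang \cite{XCW17}, to the sum rate under arbitrary tree-structured constraints. In each case the answer is a finite-dimensional optimization of logarithms of determinants. For three descriptions with general constraints, the rate region is known to within a constant gap \cite{TMD09,MTD10}. It was suggested in \cite{XCW17} that the general problem may be hard because the entropy region is not understood, and that formulations with simple projected entropy regions may be more tractable. Three-description coding is such a formulation, since the closure of the entropy region of three variables is cut out by Shannon inequalities \cite{ZY97}.

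We show that no finite formula exists even for three descriptions, and that the reason is arithmetic. We ask at which rates one description can form an optimal two-description code with each of two others. On an infinite family of full-dimensional sets of distortions, indexed by rational numbers, we answer this question exactly. The answer depends on how well a certain function of the distortions can be approximated by fractions. It follows that the rate-distortion region has no closed form as soon as the individual constraints are supplemented by two crossing ones, that is, as soon as the tree structure of \cite{XCW17} is lost.

Several ingredients come from earlier work. Shirani and Pradhan \cite{SP16,SP22} introduced multiple description codes in which a description carries the sum of two codewords, and our scheme is of this kind. Minima of quadratic forms over the integers are familiar from achievable rates for compute-and-forward \cite{NG11,OEN14}. Etkin and Ordentlich \cite{EO09} used additive combinatorics to prove a converse, at infinite signal-to-noise ratio, for interference channels with rational gains. Our main contribution is a converse that is exact at finite distortion. It starts from the case of equality in Ozarow's argument and then applies that argument a second time to sharpen the Kaimanovich--Vershik inequality \cite{KV83,KM14}. As is common in additive combinatorics \cite{TV06}, a long sum of copies of one variable stands in for a subgroup.

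Section \ref{sec:main} formulates the problem and states the results. Section \ref{sec:proof} proves the characterization of the edge, with the proofs of the lemmas deferred to the appendices. Section \ref{sec:conclusion} concludes the paper. Logarithms are natural.

\section{Problem Formulation and Main Results}\label{sec:main}

Let $X^n$ consist of $n$ independent standard Gaussian random variables, and let $\mathcal T$ be a collection of nonempty subsets of $\{1,\cdots,M\}$.

\begin{definition}
A rate tuple $(R_1,\cdots,R_M)$ is achievable at distortions $(D_{\mathcal S})_{\mathcal S\in\mathcal T}$ if, for every $\epsilon>0$, there are a blocklength $n$, functions $W_j$ of $X^n$ taking at most $e^{n(R_j+\epsilon)}$ values, and functions $\hat X^n_{\mathcal S}$ of $(W_j)_{j\in\mathcal S}$ such that
\begin{align*}
\frac1n\E|X^n-\hat X^n_{\mathcal S}|^2\le D_{\mathcal S}+\epsilon,\quad \mathcal S\in\mathcal T.
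\end{align*}
The rate region $\mathcal R$ is the closed convex set of achievable rate tuples. The rate-distortion region $\mathcal{RD}_{\mathcal T}$ is the set of pairs consisting of a distortion tuple and a rate tuple achievable at it.
\end{definition}

As in \cite{XCW17}, $\mathcal T$ is called tree-structured if any two of its members are nested or disjoint. We mainly consider the simplest case in which this fails. Let $M=3$, and let $\mathcal T$ contain $\{1\},\{2\},\{3\},\{1,3\},\{2,3\}$; it may also contain $\{1,2\}$ and $\{1,2,3\}$. Description $j$ alone must give distortion $D_j\in(0,1)$, and every larger member of $\mathcal T$ must give distortion $D_0>0$. We assume that $D_1>D_2$ and that both pairs $\{i,3\}$ are in Ozarow's nondegenerate regime:
\begin{align*}
D_i+D_3-1<D_0<\Big(\frac1{D_i}+\frac1{D_3}-1\Big)^{-1},\quad i=1,2.
\end{align*}
For $j=0,1,2,3$ and $i=1,2$, define
\begin{align*}
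\sigma_j=\frac{D_j}{1-D_j},\qquad
\theta_i=\sqrt{(\sigma_i-\sigma_0)(\sigma_3-\sigma_0)}-\sigma_0,\qquad
\phi_i=\frac{\theta_i}{\sigma_3+\theta_i}.
\end{align*}
The assumptions give $0<\theta_2<\theta_1<1$. Ozarow's sum-rate bound \cite{O80} reads
\begin{align}
R_i+R_3\ge R_i^{\mathrm O}\triangleq\frac12\log\frac{(1+\sigma_i)(1+\sigma_3)}{\sigma_i\sigma_3-\theta_i^2},\quad i=1,2.\label{eq:oz}
\end{align}
A triple that meets both bounds with equality has the form
\begin{align*}
\underline R(\delta)=\Big(R_1^{\mathrm O}-\frac12\log\frac1{D_3}-\delta,\ \ R_2^{\mathrm O}-\frac12\log\frac1{D_3}-\delta,\ \ \frac12\log\frac1{D_3}+\delta\Big),
\end{align*}
and it can be achievable only if $\delta\ge0$. Thus $\delta$ is rate that has been moved out of descriptions $1$ and $2$ simultaneously and is paid for only once, in description $3$. Define
\begin{align*}
x=\frac{\phi_1}{\phi_1-\phi_2},\qquad
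y=(\phi_1-\phi_2)\sqrt{\frac{\sigma_3}{\sigma_0}-1},\qquad
m=\min_{p,q\in\mathbb Z,\ p\ge1}\big(p^2+y^2(px-q)^2\big).
\end{align*}
For a reduced fraction $q/p$, the Ford disc $\mathcal F_{q/p}$ is the closed disc of radius $1/(2p^2)$ in the upper half-plane that touches the real axis at $q/p$. These discs have disjoint interiors \cite{Ford38}, and
\begin{align}
(x,1/y)\in\mathcal F_{q/p}\iff p^2+y^2(px-q)^2\le y.\label{eq:ford}
\end{align}

\begin{theorem}\label{thm:edge}
Suppose that $x\ge2$ and $y\ge1$. Then $\{\delta:\underline R(\delta)\in\mathcal R\}$ is an interval $[0,\delta^*]$, and
\begin{align}
\frac12\log\min\{m,y\}\le\delta^*\le\frac12\log m.\label{eq:bounds}
\end{align}
In particular, if $(x,1/y)\in\mathcal F_{q/p}$, then
\begin{align}
\delta^*=\frac12\log\big(p^2+y^2(px-q)^2\big).\label{eq:exact}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:proof}.
\end{IEEEproof}

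Every pair $(x,y)$ with $x\ge2$ and $y\ge1$ arises from a two-parameter family of distortions. As $y\to\infty$, the Ford discs cover a fraction of the horizontal line at height $1/y$ that tends to $3/\pi\approx0.955$. Between the discs the bounds in \eqref{eq:bounds} do not meet. However, for $y>2/\sqrt3$, Hermite's bound for binary quadratic forms gives $m\le2y/\sqrt3$, so they differ by less than $0.104$ bit.

For a concrete example, let $x\ge2$ and
\begin{align}
D_0=\frac1{36x^2+2},\quad D_1=\frac{4x^2+1}{20x^2+1},\quad D_2=\frac{4x^2-8x+5}{20x^2+8x+9},\quad D_3=\frac12.\label{eq:curve}
\end{align}
Then $\phi_1=1/3$, $\phi_2=(x-1)/(3x)$, and $y=2$. Here $m=1+4\dist(x,\mathbb Z)^2\le y$, so
\begin{align}
\delta^*=\frac12\log\big(1+4\dist(x,\mathbb Z)^2\big)\quad\text{for all }x\ge2.\label{eq:periodic}
\end{align}
Along this rational curve of distortions, the edge shrinks to a point and reopens infinitely often.

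To state the consequence, we need a precise meaning of ``closed form.'' A set is definable in an expansion of the real field if it can be described by a finite formula built from the functions and relations of that structure, real constants, logical connectives, and quantifiers over real variables. The structure is o-minimal if every definable subset of $\mathbb R$ is a finite union of points and intervals. Wilkie \cite{W96} proved that the real field with the exponential function is o-minimal.

\begin{theorem}\label{thm:noform}
Let $\mathcal T$ contain all singletons of $\{1,\cdots,M\}$. If $\mathcal T$ is not tree-structured, then $\mathcal{RD}_{\mathcal T}$ is not definable in any o-minimal expansion of the real field. In particular, this holds for the general $M$-description problem for every $M\ge3$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:noform}.
\end{IEEEproof}

Any region specified by finitely many inequalities among logarithms of determinants, with finitely many real auxiliary parameters, is definable in Wilkie's structure. This remains so after optimizing over the parameters and taking closures and convex hulls. Hence no inner bound evaluated with finitely many jointly Gaussian auxiliary variables, and no Ozarow-type outer bound with finitely many parameters, can be tight for three descriptions at all distortions.

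\section{Proof of Theorem \ref{thm:edge}}\label{sec:proof}

The upper bound in \eqref{eq:bounds} is proved in Section \ref{sec:converse}. Section \ref{sec:ach} shows that $\underline R(\delta)$ is achievable for every $\delta$ between $0$ and the lower bound. Since $\mathcal R$ is closed and convex, these two facts give \eqref{eq:bounds}. Then \eqref{eq:exact} follows from \eqref{eq:ford} and the disjointness of the interiors of the Ford discs.

Both parts refer to the following scalar \emph{Gaussian model}. Let $\mathsf X,\mathsf N,\Xi$ be independent zero-mean Gaussian variables of variances $1,\sigma_3,\xi$, where $1/\xi=1/\sigma_0-1/\sigma_3$. Set
\begin{align*}
\mathsf U=\mathsf X+\mathsf N,\qquad \mathsf A_i=\mathsf X-\phi_i\mathsf U,\qquad \mathsf V_i=\mathsf A_i+\Xi,\qquad \mathsf B=(\phi_1-\phi_2)\mathsf U=\mathsf V_2-\mathsf V_1.
\end{align*}
The definitions give $\xi+\phi_i^2\sigma_3=(1-\phi_i)^2\sigma_i$ and $(1-\phi_i)\theta_i=\phi_i\sigma_3$. So $\mathsf V_i/(1-\phi_i)$ is $\mathsf X$ plus a noise of variance $\sigma_i$ whose covariance with $\mathsf N$ is $-\theta_i$. Consequently,
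\begin{align}
&\var(\mathsf X|\mathsf V_i)=D_i,\quad \var(\mathsf X|\mathsf B)=D_3,\quad \var(\mathsf X|\mathsf V_i,\mathsf B)=D_0,\quad \var(\mathsf B|\mathsf X)=y^2\xi,\label{eq:modelD}\\
&R_i^{\mathrm O}=I(\mathsf V_i;\mathsf U)+I(\mathsf X;\mathsf V_i,\mathsf U)=\frac12\log\frac{\var\mathsf V_i}{\xi D_3}.\label{eq:modelR}
\end{align}
Let $\mathsf Y_i$ be $\mathsf X$ plus independent Gaussian noise of variance $t_i=\theta_i/(1-\theta_i)$. Then $\var(\mathsf X|\mathsf Y_i)=\theta_i$. The conditional covariance of $\mathsf A_i$ and $\mathsf U$ given $\mathsf Y_i$ is $(1-\phi_i)\theta_i-\phi_i\sigma_3=0$, so
\begin{align}
I(\mathsf A_i,\mathsf V_i;\mathsf U|\mathsf Y_i)=0.\label{eq:modelI}
\end{align}

\subsection{The Converse Part}\label{sec:converse}

Assume that $x\ge2$ and $\underline R(\delta)\in\mathcal R$. We work with a sequence of probability spaces, one for each member of a sequence of codes, and suppress the index. A \emph{vector} is a sequence $T$ of random elements of $\mathbb R^n$, where $n$ is the blocklength, with $\E|T|^2/n$ bounded. Fix a free ultrafilter on the index set and take all limits in the index along it. Put $\langle T,T'\rangle=\lim\E[T\cdot T']/n$, and write $T\approx T'$ if $\|T-T'\|=0$. When applied to such sequences, $H$, $h$, and $I$ denote the limits of entropies and mutual informations divided by $n$. The usual identities and inequalities pass to these limits.

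Two further conventions are used. First, $N_t$ denotes a fresh zero-mean Gaussian vector of covariance $t\mathbf I_n$, independent of everything introduced before it. Second, all information quantities are implicitly conditioned on a background random variable $Y$.

Let $g(v)=\frac12\log(2\pi ev)$. For a tuple $C$ of vectors, the maximum entropy bound says that
\begin{align}
h(T|C)\le g(\|T-T'\|^2)\quad\text{whenever $T'$ is a function of $(C,Y)$}.\label{eq:maxent}
\end{align}
Let $\hat T$ be the orthogonal projection of $T$ onto the span of the entries of $C$, and let $\var(T|C)=\|T-\hat T\|^2$. The \emph{entropy deficit} is
\begin{align*}
\Delta(T|C)=g(\var(T|C))-h(T|C)\ge0.
\end{align*}
We call $T$ \emph{$\tau$-flat given $C$} if $\Delta(T+N_\tau|C)=0$. An empty $C$ is omitted.

The first lemma collects rules for handling these notions. It rests on Talagrand's inequality \cite{T96} and on a form of the Wasserstein continuity of entropy \cite{PW16}. The proof is in Appendix \ref{app:rules}.

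\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item For $0<t<t'$, we have $0\le h(T+N_{t'}|C)-h(T+N_t|C)\le\frac12\log(t'/t)$. If $T\approx T'$, then $h(T+N_t|C)=h(T'+N_t|C)$.
\item Let $T$ be $\tau$-flat given $C$, let $v=\var(T|C)$, and let $t>\tau$. On an extension of the probability spaces there is a zero-mean Gaussian vector $Q$ of covariance $(v+t)\mathbf I_n$, independent of $(C,Y)$, such that
\begin{align*}
Q\approx T-\hat T+N_t,\qquad h(Q+F|C')=h(T-\hat T+N_t+F|C')
\end{align*}
for every vector $F$ and tuple $C'$ on the original spaces.
\item Let $T$, $C$, and $v$ be as in 2), let $\lambda\in\mathbb R$, and let $t>0$ satisfy $t\ge\lambda^2\tau$. If $F$ and the entries of $C'$ lie in the span of $C$, then
\begin{align*}
\Delta(\lambda T+F+N_t|C')=\Delta(\lambda\hat T+F+N_{t+\lambda^2v}|C').
\end{align*}
In particular, $T$ is $t$-flat given $C$ for all $t\ge\tau$.
\end{enumerate}
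\end{lemma}

The next lemma records what equality in both bounds \eqref{eq:oz} forces on a code. The vectors $A$, $B$, $V$, and $A+xB$ below are the counterparts of $\mathsf A_1$, $\mathsf B$, $\mathsf V_1$, and $\mathsf X$ given $\mathsf Y_1$. The proof is in Appendix \ref{app:reduce}.

\begin{lemma}\label{lem:reduce}
There are a background variable $Y$ and vectors $A,B,V$, with $a=\|A\|^2>0$ and $b=\|B\|^2>0$, such that
\begin{enumerate}
\item $\langle A,B\rangle=0$, $I(A;B)=0$, and $\var(B|A+xB)=y^2\xi$;
\item $\Delta(A)=\delta\le\Delta(A+B)$ and $\Delta(A+xB)=0$;
\item $B$ is $(a/2)$-flat, and $B$ is $a$-flat given $A+B$;
\item $\langle V-A,A\rangle=0$, $\|V-A\|^2=\xi$, and $\Delta(A|V)=0$.
\end{enumerate}
\end{lemma}

Put $B_0=B$. Draw $B_1,B_2,\cdots$ from the conditional law of $B$ given $(A,Y)$, conditionally independently of each other and of $(B,V)$. By Lemma \ref{lem:reduce} and \eqref{eq:maxent},
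\begin{align*}
g(b+a/2)=h(B+N_{a/2})=h(B+N_{a/2}|A)\le g\big(b+a/2-\|\E[B|A,Y]\|^2\big),
\end{align*}
so $\E[B|A,Y]\approx0$. Let $C$ be any tuple formed from $A$ and the $B_l$ with $l\ne j$, and also from $V$ if $j\ge1$. Since $I(B_j;C)\le I(B_j;A)$, we obtain
\begin{align}
I(B_j;C)=0,\qquad B_j\text{ is orthogonal to the entries of }C.\label{eq:indep}
\end{align}
In particular, conditioning on copies $B_j$ that do not otherwise occur in a deficit leaves that deficit unchanged. Define
\begin{align*}
L_k=B_1+\cdots+B_k,\qquad S_k=A+L_k.
\end{align*}
By Lemma \ref{lem:reduce}, the deficit of $A$ survives the addition of one copy of $B$. In fact it survives any number of them.

\begin{lemma}\label{lem:absorb}
For every $k\ge1$, we have $\Delta(S_k)\ge\delta$, and $A$ is $a$-flat given $S_k$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:absorb}.
\end{IEEEproof}

Let $(p,q)$ attain the minimum that defines $m$. Then $|px-q|\le1/2$, and so $q>0$. Set
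\begin{align*}
\alpha=x-\frac qp,\qquad c=\frac{xb}{a+x^2b},\qquad B^\perp=B-c(A+xB).
\end{align*}
Note that $|\alpha|\le1/2$, that $0<c<1/x\le1/2$, and that $\|B^\perp\|^2=y^2\xi=ab/(a+x^2b)<a/4$. For $\eta>0$, put
\begin{align*}
P=\alpha B^\perp+N_\eta,\qquad \rho=\|P\|^2=\alpha^2y^2\xi+\eta,
\end{align*}
and take $\eta$ small enough that $\rho<a/16$. The next two lemmas bound $h(S_k+P)$ from both sides. In them, $o(1)$ refers to $k\to\infty$ with $\eta$ fixed.

\begin{lemma}\label{lem:upper}
$h(S_k+P)\le h(S_k)+\frac12\log(1+\rho/\xi)+o(1)$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:upper}.
\end{IEEEproof}

\begin{lemma}\label{lem:lower}
$h(S_k+P)\ge g(kb)-\log p-o(1)$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:lower}.
\end{IEEEproof}

By Lemma \ref{lem:absorb}, $h(S_k)\le g(a+kb)-\delta$. Combine this with Lemmas \ref{lem:upper} and \ref{lem:lower}, let $k\to\infty$, and then let $\eta\downarrow0$. The result is
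\begin{align*}
\delta\le\log p+\frac12\log(1+\alpha^2y^2)=\frac12\log\big(p^2+y^2(px-q)^2\big)=\frac12\log m.
\end{align*}

\subsection{The Achievability Part}\label{sec:ach}

Assume that $y\ge1$ and $0\le\delta\le\frac12\log\min\{m,y\}$. Given $\mathsf X$, let the pair $(\mathsf V_1,\mathsf B)$ have mean $(c_1\mathsf X,c_2\mathsf X)$ and covariance matrix $\mathbf K$. Since $\mathsf V_1=\mathsf X-x\mathsf B+\Xi$,
\begin{align*}
K(p,q)\triangleq(p,q)\mathbf K(p,q)^T=\xi\big(p^2+y^2(px-q)^2\big),\qquad \det\mathbf K=y^2\xi^2.
\end{align*}
Put $v_1=\xi e^{2\delta}$ and $v_3=y^2\xi e^{-2\delta}$. The assumption on $\delta$ gives
\begin{align}
v_1v_3=\det\mathbf K,\qquad v_1\le v_3\le K(0,1),\qquad v_1\le K(p,q)\ \text{ for all }(p,q)\in\mathbb Z^2\setminus\{0\}.\label{eq:v}
\end{align}

Let $n\ge4$, and let $\Lambda\subset\mathbb R^n$ be a Haar-distributed random lattice of covolume $\Gamma=(2\pi ev_1)^{n/2}$. We use the mean value formulas of Siegel and Rogers \cite{S45,R55}: for nonnegative measurable $f$,
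\begin{align}
\E\sum_{\lambda\in\Lambda\setminus\{0\}}f(\lambda)=\frac1\Gamma\int f,\qquad
\E\sum_{\substack{\lambda_1,\lambda_2\in\Lambda\\ \text{linearly independent}}}f(\lambda_1,\lambda_2)=\frac1{\Gamma^2}\iint f.\label{eq:siegel}
\end{align}
Given $\Lambda$, let $d_1,d_2$ be independent and uniform modulo $\Lambda$. Set $\mathcal C_1=\Lambda+d_1$ and $\mathcal C_2=\Lambda+d_1+d_2$. Form $\mathcal C_3$ by keeping each point of $\Lambda+d_2$ independently with probability $\omega=(v_1/v_3)^{n/2}$. Then $\mathcal C_1+\mathcal C_3\subseteq\mathcal C_2$.

Fix $\epsilon>0$. Let $\mathcal A$ be the set of pairs in $\mathbb R^n\times\mathbb R^n$ whose $2\times2$ Gram matrix is at most $n(1+\epsilon)\mathbf K$ in the semidefinite order. The asymptotic equipartition property, applied to covariances slightly smaller than $(1+\epsilon)\mathbf K$, shows that its volume satisfies
\begin{align}
|\mathcal A|\ge(2\pi e(1+\epsilon))^n(\det\mathbf K)^{n/2}e^{-o(n)}.\label{eq:vol}
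\end{align}
Let $\mathcal N$ be the number of $(u_1,u_3)\in\mathcal C_1\times\mathcal C_3$ with $(u_1-c_1X^n,u_3-c_2X^n)\in\mathcal A$. Averaging over the dithers and the thinning gives
\begin{align*}
\E\mathcal N=\frac{\omega|\mathcal A|}{\Gamma^2}\ge(1+\epsilon)^ne^{-o(n)},\qquad
\frac{\E\mathcal N^2}{(\E\mathcal N)^2}=\frac{\Gamma^2}{|\mathcal A|^2}\,\E\sum_{\lambda=(\lambda_1,\lambda_2)\in\Lambda^2}\omega^{-\mathbf 1\{\lambda_2=0\}}|\mathcal A\cap(\mathcal A-\lambda)|.
\end{align*}
The term $\lambda=0$ contributes $1/\E\mathcal N$ to this ratio. By \eqref{eq:siegel}, the linearly independent pairs contribute exactly $1$.

Every other $\lambda$ equals $(qz,-pz)$ with $z\in\Lambda\setminus\{0\}$ and $(p,q)$ a coprime pair, uniquely up to a common sign. For any fixed point of $\mathbb R^n\times\mathbb R^n$, the $z\in\mathbb R^n$ for which adding $(qz,-pz)$ moves that point into $\mathcal A$ lie in a ball of squared radius $n(1+\epsilon)\det\mathbf K/K(p,q)$. To see this, test the Gram matrix against $\mathbf K^{-1}(q,-p)^T$ and use $(q,-p)\mathbf K^{-1}(q,-p)^T=K(p,q)/\det\mathbf K$. A ball of squared radius $nr$ has volume at most $(2\pi er)^{n/2}$. So, by \eqref{eq:siegel} and \eqref{eq:vol}, the pair $(p,q)$ contributes at most
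\begin{align*}
e^{o(n)}\,\omega^{-\mathbf 1\{p=0\}}\Big(\frac{v_1}{(1+\epsilon)K(p,q)}\Big)^{n/2},
\end{align*}
where the $o(n)$ term does not depend on $(p,q)$. By \eqref{eq:v} and the convergence of $\sum K(p,q)^{-2}$, the sum of these contributions tends to zero. Chebyshev's inequality now gives $\Pr\{\mathcal N=0\}\to0$.

When $\mathcal N\ge1$, select one of the $\mathcal N$ pairs uniformly. Because of the dithers, the error $(u_1-c_1X^n,u_3-c_2X^n)$ is independent of $X^n$. Consider in the Gaussian model the three variables $\mathsf V_1,\mathsf V_2,\mathsf B$ and the four errors in estimating $\mathsf X$ from $\mathsf V_1$, $\mathsf V_2$, $\mathsf B$, and $(\mathsf V_1,\mathsf B)$. These are seven linear forms in $(\mathsf X,\mathsf V_1,\mathsf B)$. Call $(u_1,u_3)$ \emph{good} if each of these forms, evaluated at $(X^n,u_1,u_3)$, has squared length at most $n(1+2\epsilon)$ times its variance. By the definition of $\mathcal A$ and the independence just noted, the selected pair is good with probability tending to one.

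The encoder looks for a good pair and sends $u_1$, $u_1+u_3$, and $u_3$ as descriptions $1$, $2$, and $3$. Any two of these determine the third. The decoders apply the linear estimators of the Gaussian model. If there is no good pair, all descriptions carry a special symbol and the decoders output zero, which adds $o(1)$ to the distortions by the Cauchy--Schwarz inequality. By \eqref{eq:modelD}, the distortion constraints are met up to the factor $1+2\epsilon$ and this $o(1)$ term.

The three descriptions are points of $\mathcal C_1,\mathcal C_2,\mathcal C_3$ in balls about the origin. The expected numbers of such points are at most $((1+2\epsilon)\var\mathsf V_i/v_1)^{n/2}$ for $i=1,2$, and $((1+2\epsilon)\var\mathsf B/v_3)^{n/2}$. By Markov's inequality, there are realizations of the codebooks for which these numbers are exceeded by at most a factor $n$ and the probability that no good pair exists tends to zero. By \eqref{eq:modelD} and \eqref{eq:modelR}, the resulting rates approach $\underline R(\delta)$ as $n\to\infty$ and $\epsilon\downarrow0$. This completes the proof.

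\emph{Remark:} The two parts can be compared informally as follows. In the lattice scheme, $X^n-xu_3$ lies close to $\mathcal C_1$, so its density is a Gaussian modulated by a $\Lambda$-periodic pattern that costs $\delta$ nats of entropy. Lemma \ref{lem:absorb} says that every optimal code has such a periodic pattern. Since the source is exactly Gaussian, adding $xu_3$ must erase it. Modulo $\Lambda$, the part $(q/p)u_3$ can supply only $\log p$ nats (Lemma \ref{lem:lower}), and the remainder can supply only $\frac12\log(1+\alpha^2y^2)$ nats (Lemma \ref{lem:upper}).

\section{Conclusion}\label{sec:conclusion}

We have determined an edge of the Gaussian three-description rate region exactly on the Ford discs with $x\ge2$. It follows that this region has no closed form, and that neither does the region for any other collection of constraints that includes the individual ones and is not a tree. The obstruction is already present when the entropy region of the descriptions is as simple as possible.

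The whole region remains undetermined. We have not treated $x<2$, and we have not closed the gap in \eqref{eq:bounds} between the discs. Theorem \ref{thm:noform} does not rule out a formula for the unweighted sum rate of three descriptions or for the symmetric problem. Nor does it rule out a characterization that ranges over the integers or over arbitrary auxiliary distributions. Theorem \ref{thm:edge} suggests that the former kind is the one to look for.

\appendices

\section{Proof of Lemma \ref{lem:rules}}\label{app:rules}

As $t$ grows, $h(T+N_t|C)$ is nondecreasing and $I(T;T+N_t|C)=h(T+N_t|C)-g(t)$ is nonincreasing. This proves the first statement of 1). If $T\approx T'$ and $0<s<t$, then splitting the noise into two parts gives
\begin{align*}
I(T;T+N_t|C)\le I(T';T'+N_{t-s}|C)+I(T-T';T-T'+N_s|C).
\end{align*}
The last term vanishes by \eqref{eq:maxent}. Letting $s\downarrow0$ and then exchanging $T$ and $T'$ proves the second statement.

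For 2), consider the relative entropy of the conditional law of $T-\hat T+N_\tau$ given $(C,Y)$ with respect to the zero-mean Gaussian law of covariance $(v+\tau)\mathbf I_n$. After averaging and dividing by $n$, it converges to $\Delta(T+N_\tau|C)=0$. Talagrand's inequality \cite{T96} bounds the squared quadratic Wasserstein distance to this Gaussian law by $2(v+\tau)$ times the relative entropy. Coupling optimally for each value of $(C,Y)$ yields a Gaussian vector $G\approx T-\hat T+N_\tau$ that is independent of $(C,Y)$. Put $Q=G+N_{t-\tau}$ and apply 1).

Part 3) is trivial for $\lambda=0$. For $\lambda\ne0$ and $t>\lambda^2\tau$, apply 2) with $t/\lambda^2$ in place of $t$ and $\hat T+F/\lambda$ in place of $F$, and rescale by $\lambda$. This shows that the two conditional entropies agree. The two conditional variances also agree, because $T-\hat T$ is orthogonal to $C$. The case $t=\lambda^2\tau$ follows from the continuity in $t$ given by 1).

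\section{Proof of Lemma \ref{lem:reduce}}\label{app:reduce}

Take a sequence of codes achieving $\underline R(\delta)$. Write $X$ for the source vector, and let $\hat X_j=\E[X|W_j]$. There is no background conditioning until Step 4. Define
\begin{align*}
Y_1=X+N_{t_1},\qquad Y'=X+N_{t'},\qquad Y_2=t_2\Big(\frac{Y_1}{t_1}+\frac{Y'}{t'}\Big),\qquad\text{where }\frac1{t'}=\frac1{t_2}-\frac1{t_1}.
\end{align*}
Then $Y_2$ is $X$ plus independent Gaussian noise of variance $t_2$, and $Y_1-Y'$ is independent of $(X,Y_2)$. In Steps 1--3, $i\in\{1,2\}$ is fixed and $j\in\{i,3\}$.

\emph{Step 1: equality in Ozarow's bound.} We have
\begin{align*}
R_i+R_3&\ge H(W_i)+H(W_3)=I(W_i;W_3)+I(X;W_i,W_3)\\
&=I(W_i;W_3|Y_i)+h(X)+h(Y_i)-h(Y_i|W_i)-h(Y_i|W_3)+\big[h(Y_i|W_i,W_3)-h(X|W_i,W_3)\big].
\end{align*}
The first term in the last line is nonnegative, and $h(Y_i|W_j)\le g(\|X-\hat X_j\|^2+t_i)\le g(D_j+t_i)$. By the conditional entropy power inequality, the bracket is at least
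\begin{align*}
\frac12\log\big(1+2\pi e\,t_i\,e^{-2h(X|W_i,W_3)}\big)\ge\frac12\log\Big(1+\frac{t_i}{D_0}\Big).
\end{align*}
The Gaussian model obeys the same identity for $I(\mathsf V_i;\mathsf U)+I(\mathsf X;\mathsf V_i,\mathsf U)$, and by \eqref{eq:modelD} and \eqref{eq:modelI} it meets all these bounds with equality. So the bounds add up to $R_i^{\mathrm O}$. Since $R_i+R_3=R_i^{\mathrm O}$, every one of them is tight:
\begin{align}
&H(W_j)=R_j,\qquad I(W_i;W_3|Y_i)=0,\qquad \|X-\hat X_j\|^2=D_j,\qquad h(Y_i|W_j)=g(D_j+t_i),\label{eq:tight}\\
&h(X|W_i,W_3,Y_i)=g(D_0)+g(t_i)-g(D_0+t_i)=g(w_i),\qquad\text{where }\frac1{w_i}=\frac1{D_0}+\frac1{t_i}.\label{eq:w}
\end{align}

\emph{Step 2: second moments.} Put $U=\hat X_3/(1-D_3)$ and $V_i=(1-\phi_i)\hat X_i/(1-D_i)$. We claim that the Gram matrix of $(X,U,V_i)$ is the covariance matrix of $(\mathsf X,\mathsf U,\mathsf V_i)$. Since $\langle X,\hat X_j\rangle=\|\hat X_j\|^2=1-D_j$, only $\langle\hat X_i,\hat X_3\rangle$ is in question.

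Let $\tilde X_j=\E[X|W_j,Y_i]-\E[X|Y_i]$. Draw $X'$ from the conditional law of $X$ given $(W_3,Y_i)$, conditionally independently of everything else. By \eqref{eq:tight} and the maximum entropy bound,
\begin{align*}
0=I(W_i;W_3|Y_i)\ge I(W_i;X'|Y_i)\ge g(\theta_i)-g\big(\theta_i-\|\E[\tilde X_3|W_i,Y_i]\|^2\big).
\end{align*}
Hence $\E[\tilde X_3|W_i,Y_i]\approx0$, and so $\langle\tilde X_i,\tilde X_3\rangle=0$. Let $e_j=\|X-\E[X|W_j,Y_i]\|^2$. The estimator $(t_i\hat X_j+D_jY_i)/(D_j+t_i)$ shows that $e_j\le D_jt_i/(D_j+t_i)$. With \eqref{eq:w}, this gives
\begin{align*}
w_i\le\|X-\E[X|Y_i]-\tilde X_i-\tilde X_3\|^2=e_i+e_3-\theta_i\le\frac{D_it_i}{D_i+t_i}+\frac{D_3t_i}{D_3+t_i}-\theta_i.
\end{align*}
The two ends are equal, because by \eqref{eq:modelI} this chain is tight in the Gaussian model. Therefore
\begin{align*}
\E[X|W_j,Y_i]\approx\frac{t_i\hat X_j+D_jY_i}{D_j+t_i}.
\end{align*}
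Now $\langle\tilde X_i,\tilde X_3\rangle=0$ is a nontrivial linear equation for $\langle\hat X_i,\hat X_3\rangle$. The Gaussian model satisfies the same equation, which proves the claim.

\emph{Step 3: deficits.} Let $A_i=X-\phi_iU$. By \eqref{eq:modelR}, $R_i=\frac12\log(\|V_i\|^2/\xi)-\delta$. By Step 2, $\var(A_i|V_i)=\|A_i\|^2\xi/\|V_i\|^2$. Thus
\begin{align*}
h(A_i)\le H(W_i)+g(\var(A_i|V_i))=g(\|A_i\|^2)-\delta,
\end{align*}
that is, $\Delta(A_i)\ge\delta$. On the other hand, $h(A_i|W_3,Y_i)=h(X|W_3,Y_i)$ and $h(X|W_3)=h(X)-R_3=g(D_3)-\delta$. Hence
\begin{align*}
I(A_i;W_3|Y_i)&=\big[h(A_i)+h(Y_i|A_i)-h(Y_i)\big]-\big[h(X|W_3)+g(t_i)-h(Y_i|W_3)\big]\\
&=\delta-\Delta(A_i)-\Delta(Y_i|A_i).
\end{align*}
The second equality uses \eqref{eq:tight} and the fact that the Gaussian values of the terms add up to $I(\mathsf A_i;\mathsf U|\mathsf Y_i)=0$. Since the left side is nonnegative,
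\begin{align}
\Delta(A_i)=\delta,\qquad \Delta(Y_i|A_i)=0,\qquad I(A_i;W_3|Y_i)=0.\label{eq:def}
\end{align}

For $C=A_2$ or $C=U$, we have $\Delta(Y_2|C)=0$, by \eqref{eq:def} and \eqref{eq:tight} respectively. The change of variables from $(Y_1,Y')$ to $(Y_2,Y_1-Y')$ gives $\Delta(Y_1|C)+\Delta(Y'|C,Y_1)=\Delta(Y_2|C)$. Therefore
\begin{align}
\Delta(Y'|A_2,Y_1)=\Delta(Y'|U,Y_1)=0.\label{eq:yprime}
\end{align}

\emph{Step 4: conditioning on $Y=Y_1$.} Obtain $A$, $B$, $V$ from $A_1$, $(\phi_1-\phi_2)U$, $V_1$ by subtracting their projections onto $Y_1$. Then $A+B$ and $A+xB$ are the corresponding residuals of $A_2$ and $X$. Using $1/t_i=1/\theta_i-1$ and $1/\theta_i=(1-\phi_i)/(\phi_i\sigma_3)$, we find
\begin{align*}
a=(1-\phi_1)^2\theta_1+\phi_1^2\sigma_3=\phi_1\sigma_3,\qquad t'=(x-1)a,\qquad \frac1{w_1}=\frac1a+\frac1\xi.
\end{align*}

Property 1) follows from Step 2, \eqref{eq:modelD}, \eqref{eq:modelI}, and \eqref{eq:def}. Property 2) follows from $\Delta(A_i|Y_1)=\Delta(A_i)+\Delta(Y_1|A_i)$, from \eqref{eq:def}, and from the Gaussianity of $X$ given $Y_1$.

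The residual of $Y'$ is $A+xB+N_{(x-1)a}$. So \eqref{eq:yprime} says that $B$ is $a/(x-1)$-flat given $A+B$, and that $A$ is $(x-1)a$-flat given $B$. By the latter fact and Lemma \ref{lem:rules}.3),
\begin{align*}
\Delta(xB+N_{xa})=\Delta(A+xB+N_{(x-1)a})=0,
\end{align*}
so $B$ is $(a/x)$-flat. Since $x\ge2$, property 3) follows.

Finally, the inner products in 4) are given by Step 2, and they imply $\var(A|V)=w_1$. Moreover, $h(A|V)\ge h(X|W_1,W_3,Y_1)=g(w_1)$ by \eqref{eq:w}. Hence $\Delta(A|V)=0$.

\section{Proof of Lemma \ref{lem:absorb}}\label{app:absorb}

Let $S_0=A$ and $a_k=\|S_k\|^2=a+kb$. We show by induction that, for all $k\ge1$,
\begin{align}
B_k\text{ is $a_{k-1}$-flat given }S_k,\label{eq:ind}
\end{align}
and that \eqref{eq:ind} implies
\begin{align}
\Delta(S_{k+1})+\Delta(S_{k-1})\ge2\Delta(S_k).\label{eq:convex}
\end{align}
For $k=1$, \eqref{eq:ind} is part of Lemma \ref{lem:reduce}.3).

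Assume \eqref{eq:ind}. Put $s=a_{k-1}$, $\kappa=b/(s+b)$, and $S=S_{k+1}$. By \eqref{eq:indep}, $B_k$ is $s$-flat given $(S,B_{k+1})$, with projection $\kappa(S-B_{k+1})$ and residual variance $\kappa s$. By exchangeability, the same holds with $B_k$ and $B_{k+1}$ interchanged. For $u\ge0$ and $|\lambda|\le1$, define
\begin{align*}
f(u)=\Delta(\sqrt u\,B_k+N_s|S)=\Delta(\sqrt u\,B_{k+1}+N_s|S),\qquad Z_\lambda=B_k-\lambda B_{k+1}+N_s.
\end{align*}
We can use Lemma \ref{lem:rules}.3) to eliminate either $B_k$ or $B_{k+1}$ from $Z_\lambda$. This gives
\begin{align}
\Delta(Z_\lambda|S)=f(u_1(\lambda))=f(u_2(\lambda)),\qquad
u_1(\lambda)=\frac{(\lambda+\kappa)^2}{1+\kappa},\quad u_2(\lambda)=\frac{(1+\kappa\lambda)^2}{1+\kappa\lambda^2}.\label{eq:loop}
\end{align}
For $|\lambda|<1$, we have $u_1(\lambda)<u_2(\lambda)\le1+\kappa$. The first inequality follows from $(1+\kappa\lambda)^2-(\lambda+\kappa)^2=(1-\kappa^2)(1-\lambda^2)$, and the second is the Cauchy--Schwarz inequality.

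The function $f$ vanishes at $0$ and is continuous on $(0,\infty)$, so it has a largest zero $u^*$ in $[0,1+\kappa]$. If $u^*<1+\kappa$, then $u^*=u_1(\lambda)$ for some $\lambda\in[-\kappa,1)$, and \eqref{eq:loop} makes $u_2(\lambda)$ a larger zero. Hence $f(1+\kappa)=0$. This shows that $B_{k+1}$ is $s/(1+\kappa)$-flat given $S$, which proves \eqref{eq:ind} for $k+1$. It also shows that $\Delta(Z_1|S)=0$.

Next we use $Z_1$ as an auxiliary variable in the manner of Ozarow. By \eqref{eq:indep},
\begin{align*}
2h(S_k)-h(S_{k-1})-h(S_{k+1})&=I(B_k;B_{k+1}|S)\\
&\ge I(B_k;B_{k+1}|S)-I(B_k;B_{k+1}|S,Z_1)\\
&=h(Z_1|S)-h(Z_1|S,B_k)-h(Z_1|S,B_{k+1})+g(s).
\end{align*}
If $S_{k-1},B_k,B_{k+1}$ are replaced by independent Gaussian variables of the same variances, the inequality is an equality. Indeed, $S$ and $Z_1$ are then observations of $B_k+B_{k+1}$ and $B_k-B_{k+1}$ in independent noises of equal variance, so the two copies are independent given $(S,Z_1)$. For the actual vectors, $h(Z_1|S)$ has its Gaussian value, and the two subtracted entropies are at most their Gaussian values. So the left side is at least its Gaussian value, which is \eqref{eq:convex}.

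Since $\Delta(S_1)\ge\Delta(S_0)=\delta$, convexity gives $\Delta(S_k)\ge\delta$ for all $k$.

For the second assertion, fix $k$. We show by downward induction on $j$ that $S_j$ is $a_j$-flat given $S_k$. This is trivial for $j=k$. Let $j<k$ and $\beta=a_j/a_{j+1}$. By \eqref{eq:ind} and \eqref{eq:indep}, $S_j=S_{j+1}-B_{j+1}$ is $a_j$-flat given $(S_{j+1},B_{j+2},\cdots,B_k)$, with projection $\beta S_{j+1}$ and residual variance $\beta b$. Lemma \ref{lem:rules}.3) gives
\begin{align*}
\Delta(S_j+N_{a_j}|S_k)=\Delta(S_{j+1}+N_{(a_j+\beta b)/\beta^2}|S_k).
\end{align*}
The right side vanishes by the induction hypothesis, because $(a_j+\beta b)/\beta^2\ge a_{j+1}$. The case $j=0$ is the assertion.

\section{Proof of Lemma \ref{lem:upper}}\label{app:upper}

Write $S=S_k$ and $L=L_k$. We have $P=\alpha(1-cx)B-\alpha cA+N_\eta$. By \eqref{eq:indep}, $B$ is $(a/2)$-flat given $(A,L)$. By Lemma \ref{lem:absorb}, $A$ is $a$-flat given $S$. Since $\alpha^2(1-cx)^2a/2\le a/8$ and $\alpha^2c^2a\le a/8$, we can use Lemma \ref{lem:rules}.3) to eliminate first $B$ and then $A$. Thus
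\begin{align}
P\text{ is $(a/8)$-flat given }S.\label{eq:pflat}
\end{align}

Let $\bar P$ and $\bar A$ be the residuals of $P$ and $A$ after projection onto $S$. The inner products $\langle P,S\rangle$ and $\langle A,S\rangle$ do not depend on $k$, while $\|S\|\to\infty$. So $\|P-\bar P\|$ and $\|A-\bar A\|$ are $o(1)$. Put
\begin{align*}
\nu=\frac a3,\qquad s=\nu-\|\bar P\|^2>\frac a8,\qquad s'=\nu-\frac{\|\bar A\|^2}9\ge\frac{2a}9.
\end{align*}

By \eqref{eq:pflat} and Lemma \ref{lem:rules}.2), there is a Gaussian vector $Q\approx\bar P+N_s$ of covariance $\nu\mathbf I_n$, independent of $(S,Y)$. Now take a second copy of the spaces carrying $(Y,A,V,L)$. Since $-A/3$ is $(a/9)$-flat given $S$, the same lemma yields there a Gaussian vector $Q\approx-\bar A/3+N_{s'}$ of covariance $\nu\mathbf I_n$, independent of $(S,Y)$.

The triple $(Y,S,Q)$ has exactly the same law in the two constructions. Glue them along this triple so that they are conditionally independent given it, and mark the remaining variables of the second copy with primes. Thus $S=A'+L'$ and
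\begin{align*}
Q\approx\bar P+N_s,\qquad Q\approx-\bar A'/3+N'_{s'}.
\end{align*}
Let $Z=S+Q$ and $\Omega=(V',L')$. Since $P$ and $\Omega$ are independent given $(S,Z,Y)$, we have $I(S+P;\Omega|Z)\le I(S;\Omega|Z)$. Expanding both sides gives
\begin{align}
h(S+P)-h(S)\le h(Z|S)-h(Z|S+P)-h(S|\Omega,Z)+h(S+P|\Omega,Z).\label{eq:four}
\end{align}
We bound the four terms in turn.

First, $h(Z|S)=g(\nu)$. Second, by Lemma \ref{lem:rules}.2),
\begin{align*}
h(Z|S+P)\ge h(Q|S,P)=g(s)=g(\nu-\rho)+o(1).
\end{align*}

Third, $h(S|\Omega,Z)=h(S|\Omega)+h(Z|S,\Omega)-h(Z|\Omega)$. Let $w=\var(A|V)=a\xi/(a+\xi)$. By \eqref{eq:indep} and Lemma \ref{lem:reduce}.4), $h(S|\Omega)=h(A|V)=g(w)$. By Lemma \ref{lem:rules}.2), $h(Z|S,\Omega)=g(s')=g(2a/9)+o(1)$. The vector $Z-L'=A'+Q$ is within $o(1)$ of $\frac23A'+N'_{s'}$ in norm, so \eqref{eq:maxent} gives $h(Z|\Omega)\le g(4w/9+2a/9)+o(1)$. Hence
\begin{align*}
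h(S|\Omega,Z)\ge g\Big(\frac{aw}{a+2w}\Big)-o(1)=g\Big(\frac{\nu\xi}{\nu+\xi}\Big)-o(1).
\end{align*}

Fourth, let $\Xi'=V'-A'$. Then $Q-\Xi'=Z-L'-V'$ is a function of $(\Omega,Z)$, and $S+P=Z-(Q-P)$. Therefore
\begin{align*}
h(S+P|\Omega,Z)\le g\big(\var(Q-P|Q-\Xi')\big).
\end{align*}
We know that $\|Q\|^2=\nu$, $\langle Q,P\rangle=\rho+o(1)$, and $\|\Xi'\|^2=\xi$. Also, $\Xi'$ is orthogonal to $A'$, $L'$, and $N'_{s'}$, and hence to $S$ and $Q$.

It remains to show that $\langle P,\Xi'\rangle=0$. Choose $u$ so large that $us/(u+s)\ge a/8$. By Lemma \ref{lem:rules}.2) and \eqref{eq:pflat},
\begin{align*}
h(P+N_u|S,Q)&=h(P+N_u|S)+h(Q|S,P+N_u)-g(\nu)\\
&=h(P+N_u,P+N_s|S)-g(\nu)\\
&=g\Big(\|\bar P\|^2+\frac{us}{u+s}\Big)+g(u+s)-g(\nu)=g\big(u+\var(P|S,Q)\big).
\end{align*}
In the third equality we replaced the two observations by their precision-weighted average and their difference. By \eqref{eq:maxent}, no function of $(S,Q,Y)$ estimates $P$ better than its projection onto $(S,Q)$. So $\E[P|S,Q,Y]$ is equivalent under $\approx$ to that projection. Conditional independence now gives $\langle P,\Xi'\rangle=\langle\E[P|S,Q,Y],\Xi'\rangle=0$. Consequently,
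\begin{align*}
\var(Q-P|Q-\Xi')=\nu-\rho-\frac{(\nu-\rho)^2}{\nu+\xi}+o(1)=\frac{(\nu-\rho)(\xi+\rho)}{\nu+\xi}+o(1).
\end{align*}

Substituting the four bounds into \eqref{eq:four} yields
\begin{align*}
h(S+P)-h(S)\le\frac12\log\Big(\frac{\nu}{\nu-\rho}\cdot\frac{\nu+\xi}{\nu\xi}\cdot\frac{(\nu-\rho)(\xi+\rho)}{\nu+\xi}\Big)+o(1)=\frac12\log\Big(1+\frac\rho\xi\Big)+o(1).
\end{align*}

\section{Proof of Lemma \ref{lem:lower}}\label{app:lower}

Let $T$ be a finite linear combination of $A,B_0,B_1,\cdots$, and let $L'_l$ be a sum of $l$ copies $B_j$ that do not occur in $T$. By \eqref{eq:indep}, for $t>0$,
\begin{align*}
I(T;T+L'_l+N_t)=h(T+L'_l+N_t)-h(L'_l+N_t),
\end{align*}
and this quantity is nonincreasing in $l$. By exchangeability, it does not depend on which copies are used. Denote its limit as $l\to\infty$ by $J_t(T)$. It has three properties.
\begin{enumerate}
\item $J_t(B_j)=0$. Indeed, $J_t(B_j)$ is the limit of the nonnegative increments of $l\mapsto h(L_l+N_t)$, and this sequence is at most $g(lb+t)$.
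\item $J_{t+t'}(T+T')\le J_t(T)+J_{t'}(T')$. To see this, take two sums $L'_l,L''_l$ over disjoint sets of copies that occur in neither $T$ nor $T'$. Then
\begin{align*}
I(T+T';T+T'+L'_l+L''_l+N_t+N_{t'})&\le I(T,T';T+L'_l+N_t,\,T'+L''_l+N_{t'})\\
&\le I(T;T+L'_l+N_t)+I(T';T'+L''_l+N_{t'}),
\end{align*}
where the second step uses \eqref{eq:indep}.
\item $J_t(T)\le J_{t+t'}(T)+\frac12\log(1+t'/t)$, by Lemma \ref{lem:rules}.1).
\end{enumerate}
Combining these and letting $t'\downarrow0$ gives
\begin{align}
J_t(T+B_j)\le J_t(T),\label{eq:null}
\end{align}
whether or not $B_j$ occurs in $T$. Repeated use of \eqref{eq:null} shows that $J_t(pL_k)=0$.

Now take $T=A+\alpha B^\perp$ and $t=p^2\eta$, so that $S_k+P=T+L_k+N_\eta$. Let $L'_l$ use copies other than $B_0,\cdots,B_k$, and put $O=pT+pL_k+L'_l+N_t$. By \eqref{eq:indep},
\begin{align*}
I(T;pT+L'_l+N_t)&=I(T;O|L_k)\le I(T;O)+I(L_k;O|T)\\
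&\le I(T;pT+pL_k+N_t)+I(L_k;pL_k+L'_l+N_t).
\end{align*}
As $l\to\infty$, the last term tends to $J_t(pL_k)=0$. Therefore, for every $k$,
\begin{align}
J_t(pT)\le I(T;T+L_k+N_\eta)=h(S_k+P)-h(L_k+N_\eta).\label{eq:index}
\end{align}

By the definitions of $\alpha$ and $B^\perp$,
\begin{align*}
F\triangleq pT+qB_0=p(1-\alpha c)(A+xB).
\end{align*}
Since $q>0$, \eqref{eq:null} gives $J_t(F)\le J_t(pT)$. By Lemma \ref{lem:reduce}.2) and \eqref{eq:indep}, $F$ is $0$-flat given $L_k$. Also $\|F\|^2\ge(3/4)^2a>a/2$, and each $B_j$ is $(a/2)$-flat given the other copies. So we can use Lemma \ref{lem:rules}.3) to eliminate first $F$ and then $B_k,\cdots,B_1$ from $F+L_k+N_t$. This shows that $\Delta(F+L_k+N_t)=0$. Hence
\begin{align*}
J_t(F)=g(kb)-h(L_k+N_t)+o(1)\ge g(kb)-h(L_k+N_\eta)-\log p+o(1),
\end{align*}
where the inequality is Lemma \ref{lem:rules}.1). Together with \eqref{eq:index}, this proves the lemma.

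\section{Proof of Theorem \ref{thm:noform}}\label{app:noform}

Choose $\mathcal S,\mathcal S'\in\mathcal T$ that are neither nested nor disjoint. Relabel so that $1\in\mathcal S\setminus\mathcal S'$, $2\in\mathcal S'\setminus\mathcal S$, and $3\in\mathcal S\cap\mathcal S'$. For $x\ge2$, take the distortions in \eqref{eq:curve}. Assign $D_1,D_2,D_3$ to $\{1\},\{2\},\{3\}$, assign $D_0$ to $\mathcal S$ and $\mathcal S'$, and assign distortion $1$ to every other member of $\mathcal T$. Set $R_j=0$ for $j>3$.

Descriptions of rate zero can be appended to description $3$ at no cost. So the resulting slice $\mathcal R_x\subset\mathbb R^3$ of $\mathcal{RD}_{\mathcal T}$ is the three-description rate region with constraints on $\{1\},\{2\},\{3\},\{1,3\},\{2,3\}$.

By \eqref{eq:oz} and Theorem \ref{thm:edge}, the minimizers of $R_1+R_2+2R_3$ over $\mathcal R_x$ are exactly the triples $\underline R(\delta)$ with $0\le\delta\le\delta^*$. By \eqref{eq:periodic},
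\begin{align*}
\{x\ge2:\ R_1+R_2+2R_3\text{ has a unique minimizer over }\mathcal R_x\}=\{2,3,4,\cdots\}.
\end{align*}
The functions in \eqref{eq:curve} are rational. So the set on the left is definable in every expansion of the real field in which $\mathcal{RD}_{\mathcal T}$ is definable. It is not a finite union of points and intervals, so no such expansion is o-minimal.

\begin{thebibliography}{99}

\bibitem{EGC82} A.~El Gamal and T.~M. Cover, ``Achievable rates for multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, no.~6, 1982.

\bibitem{ZB87} Z.~Zhang and T.~Berger, ``New results in binary multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~4, 1987.

\bibitem{BCL26} C.~Brolin, J.~Chen, and Y.~Liu, ``On the tightness of the Zhang--Berger region for two-description coding,'' arXiv:2612.16425, 2026.

\bibitem{VKG03} R.~Venkataramani, G.~Kramer, and V.~K. Goyal, ``Multiple description coding with many channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~9, 2003.

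\bibitem{PPR05} R.~Puri, S.~S. Pradhan, and K.~Ramchandran, ``$n$-channel symmetric multiple descriptions---Part II: An achievable rate-distortion region,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, 2005.

\bibitem{TC10} C.~Tian and J.~Chen, ``New coding schemes for the symmetric $K$-description problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~10, 2010.

\bibitem{VAR16} K.~B. Viswanatha, E.~Akyol, and K.~Rose, ``Combinatorial message sharing and a new achievable region for multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~2, 2016.

\bibitem{SP16} F.~Shirani and S.~S. Pradhan, ``An achievable rate-distortion region for multiple descriptions source coding based on coset codes,'' arXiv:1602.01911, 2016.

\bibitem{O80} L.~Ozarow, ``On a source-coding problem with two channels and three receivers,'' \emph{Bell Syst. Tech. J.}, vol.~59, no.~10, 1980.

\bibitem{WV07} H.~Wang and P.~Viswanath, ``Vector Gaussian multiple description with individual and central receivers,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~6, 2007.

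\bibitem{C09} J.~Chen, ``Rate region of Gaussian multiple description coding with individual and central distortion constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~9, 2009.

\bibitem{WV09} H.~Wang and P.~Viswanath, ``Vector Gaussian multiple description with two levels of receivers,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~1, 2009.

\bibitem{SSC14} L.~Song, S.~Shao, and J.~Chen, ``A lower bound on the sum rate of multiple description coding with symmetric distortion constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~12, 2014.

\bibitem{XCW17} Y.~Xu, J.~Chen, and Q.~Wang, ``The sum rate of vector Gaussian multiple description coding with tree-structured covariance distortion constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~10, 2017; arXiv:1607.08297.

\bibitem{TMD09} C.~Tian, S.~Mohajer, and S.~N. Diggavi, ``Approximating the Gaussian multiple description rate region under symmetric distortion constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~8, 2009.

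\bibitem{MTD10} S.~Mohajer, C.~Tian, and S.~N. Diggavi, ``Asymmetric multilevel diversity coding and asymmetric Gaussian multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{ZY97} Z.~Zhang and R.~W. Yeung, ``A non-Shannon-type conditional inequality of information quantities,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~6, 1997.

\bibitem{SP22} F.~Shirani and S.~S. Pradhan, ``Lattices from linear codes: Source and channel networks,'' arXiv:2202.11238, 2022.

\bibitem{NG11} B.~Nazer and M.~Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, 2011.

\bibitem{OEN14} O.~Ordentlich, U.~Erez, and B.~Nazer, ``The approximate sum capacity of the symmetric Gaussian $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~6, 2014.

\bibitem{EO09} R.~H. Etkin and E.~Ordentlich, ``The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.

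\bibitem{KV83} V.~A. Kaimanovich and A.~M. Vershik, ``Random walks on discrete groups: Boundary and entropy,'' \emph{Ann. Probab.}, vol.~11, no.~3, 1983.

\bibitem{KM14} I.~Kontoyiannis and M.~Madiman, ``Sumset and inverse sumset inequalities for differential entropy and mutual information,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.

\bibitem{TV06} T.~Tao and V.~H. Vu, \emph{Additive Combinatorics}. Cambridge Univ. Press, 2006.

\bibitem{Ford38} L.~R. Ford, ``Fractions,'' \emph{Amer. Math. Monthly}, vol.~45, no.~9, 1938.

\bibitem{W96} A.~J. Wilkie, ``Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function,'' \emph{J. Amer. Math. Soc.}, vol.~9, no.~4, 1996.

\bibitem{T96} M.~Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol.~6, no.~3, 1996.

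\bibitem{PW16} Y.~Polyanskiy and Y.~Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, 2016.

\bibitem{S45} C.~L. Siegel, ``A mean value theorem in geometry of numbers,'' \emph{Ann. of Math.}, vol.~46, no.~2, 1945.

\bibitem{R55} C.~A. Rogers, ``Mean values over the space of lattices,'' \emph{Acta Math.}, vol.~94, 1955.

\end{thebibliography}

\end{document}
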